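\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsthm,amsfonts}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\title{The square of a subcubic bipartite planar graph is fractionally 6-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Feder, Hell and Subi conjectured that the square of every cubic bipartite planar graph is 6-colorable, and Kim, Lian, Nakamoto and Ozeki asked whether it is even 6-choosable. We prove the fractional forms of both statements. If $G$ is a subcubic bipartite planar graph, then each vertex can be given 4 colors out of 24 so that vertices at distance at most 2 share no color. Hence $\chi_f(G^2)\le 6$, which is best possible, and $G^2$ is $(6q,q)$-choosable for some $q$. We also show, without planarity, that $G^2$ has an independent set of size at least $|V(G)|/6$ for every connected cubic bipartite graph $G$ other than the Heawood graph. The conjecture for ordinary colorings remains open.
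\end{abstract}

\section{Introduction}

The {\em square} $G^2$ of a graph $G$ is obtained by joining every two vertices at distance $2$ in $G$. A graph is {\em subcubic} if its maximum degree $\Delta(G)$ is at most $3$. We write $\chi$, $\chi_\ell$ and $\alpha$ for the chromatic number, the list chromatic number and the independence number. All graphs are finite and simple.

Much of the work on squares of planar graphs goes back to the following conjecture; see the survey \cite{Cranston}.

\begin{conjecture}[Wegner \cite{Wegner}]
If $G$ is planar with maximum degree $\Delta$, then $\chi(G^2)\le 7$ for $\Delta=3$, $\chi(G^2)\le\Delta+5$ for $4\le\Delta\le7$, and $\chi(G^2)\le\lfloor 3\Delta/2\rfloor+1$ for $\Delta\ge8$.
\end{conjecture}

The case $\Delta=3$ was settled by Thomassen \cite{Thomassen} and by Hartke, Jahanbekam and Thomas \cite{Hartke}. The known subcubic examples that need seven colors contain $5$-cycles, and it was asked in \cite{Hartke} whether six colors suffice when there is no $5$-face. This is open even in the following case.

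\begin{conjecture}[Feder, Hell and Subi \cite{FHS}; see also \cite{DST}]\label{conj-FHS}
If $G$ is a cubic bipartite planar graph, then $\chi(G^2)\le6$.
\end{conjecture}

Conjecture \ref{conj-FHS} was verified in \cite{FHS} when the faces can be properly $3$-colored so that all faces of two of the colors have length divisible by $4$. Kim, Lian, Nakamoto and Ozeki \cite{KLNO} proved $\chi_\ell(G^2)\le7$ for subcubic planar graphs without $5$-cycles, which include the bipartite ones. They raised the list version of the conjecture.

\begin{question}[\cite{KLNO}; see also \cite{KimLuo}]\label{question-list}
Is the square of every cubic bipartite planar graph $6$-choosable?
\end{question}

Six colors are known to suffice, even from lists, for subcubic planar graphs of girth at least $9$ \cite{CK}, and more generally for those with no cycles of length $4$ to $8$ \cite{KimLuo}. These results do not apply here, because every cubic bipartite planar graph has a $4$-cycle.

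A {\em $(p:q)$-coloring} of a graph $H$ gives each vertex $q$ colors from a set of $p$ colors so that adjacent vertices get disjoint sets. The {\em fractional chromatic number} $\chi_f(H)$ is the infimum of $p/q$ over all such colorings. It satisfies $|V(H)|/\alpha(H)\le\chi_f(H)\le\chi(H)$. We call $H$ {\em $(p,q)$-choosable} if, whenever each vertex has a list of $p$ colors, we can choose $q$ colors from each list so that adjacent vertices get disjoint sets. As far as we know, the best published bound on $\chi_f(G^2)$ for the graphs in Conjecture \ref{conj-FHS} is $7$. Our main theorem gives the conjectured value, with no condition on the faces.

\begin{theorem}\label{main-thm}
If $G$ is a subcubic bipartite planar graph, then $G^2$ has a $(24:4)$-coloring. In particular, $\chi_f(G^2)\le6$.
\end{theorem}

Alon, Tuza and Voigt \cite{ATV} proved that every graph $H$ is $(p,q)$-choosable for some $p,q$ with $p/q=\chi_f(H)$. So the fractional form of Question \ref{question-list} has a positive answer.

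\begin{corollary}
If $G$ is a subcubic bipartite planar graph, then $G^2$ is $(6q,q)$-choosable for some positive integer $q$, which may depend on $G$.
\end{corollary}

The constant $6$ is best possible. The hexagonal prism has $12$ vertices, and the four vertices at distance at least $3$ from a given vertex are pairwise at distance at most $2$. So its square has independence number $2$. Neither bipartiteness nor planarity can be dropped. Subdividing an edge of the triangular prism that lies in no triangle gives a planar graph whose square is $K_7$, and the square of the Heawood graph, which is bipartite, contains $K_7$.

Theorem \ref{main-thm} implies $\alpha(G^2)\ge|V(G)|/6$. For cubic graphs, we show that the Heawood graph is the only obstruction to this inequality when planarity is dropped.

\begin{theorem}\label{packing-thm}
If $G$ is a connected cubic bipartite graph on $n$ vertices and $G$ is not the Heawood graph, then $\alpha(G^2)\ge n/6$.
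\end{theorem}

This is again sharp for the hexagonal prism. It improves the bound $7n/48$ of G\'omez and Guti\'errez \cite{GG}.

We do not prove Conjecture \ref{conj-FHS} or answer Question \ref{question-list} as stated. Our colorings use four colors per vertex, and we do not know how to reduce this to one.

The proofs use two earlier ideas. Each side of a subcubic bipartite planar graph induces a planar subgraph of the square, so the Four Color Theorem applies to it; see Foucaud et al.\ \cite{Foucaud}. Also, an independent set of the square can be chosen on one side first and then completed on the other side, as in \cite{GG}. The new step is to let a vertex of the first side hold two of the four colors for as long as possible. The uncertainty this creates turns out to be exactly what the theory of degree-choosable graphs can absorb.

Section \ref{section-prelim} recalls the coloring theorems we need. Section \ref{section-summary} reduces Theorem \ref{main-thm} to an asymmetric statement and lists three properties of a minimal counterexample. We derive the theorem from these properties in Section \ref{section-main} and prove them in Section \ref{section-lemmas}. Theorem \ref{packing-thm} is proved in Section \ref{section-packing}.

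\section{Preliminary}\label{section-prelim}

We write $N(v)$ for the neighborhood of $v$ in $G$, and $d_H(v)$ for the degree of $v$ in a graph $H$. Besides the Four Color Theorem \cite{AH}, we use two classical results.

\begin{theorem}[Brooks \cite{Brooks}]\label{brooks}
A subcubic graph with no component isomorphic to $K_4$ is $3$-colorable.
\end{theorem}

A {\em Gallai tree} is a connected graph in which every block is a complete graph or an odd cycle.

\begin{theorem}[Borodin \cite{Borodin}; Erd\H{o}s, Rubin and Taylor \cite{ERT}]\label{degree-choosable}
Let $K$ be a connected graph, and let $L$ be a list assignment with $|L(v)|\ge d_K(v)$ for every vertex $v$. Then $K$ has a proper $L$-coloring if
\begin{enumerate}[(a)]
\item $|L(v)|>d_K(v)$ for some vertex $v$, or
\item $K$ is not a Gallai tree.
\end{enumerate}
\end{theorem}

\section{Summary of the properties of a minimal counterexample}\label{section-summary}

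Let $G$ be a bipartite graph with an ordered bipartition $(A,B)$. A {\em good coloring} gives three colors to each vertex of $A$ and one color to each vertex of $B$, from a set of $12$ colors, so that any two vertices at distance at most $2$ get disjoint sets.

\begin{theorem}\label{one-sided}
Every subcubic bipartite planar graph has a good coloring for each ordered bipartition $(A,B)$.
\end{theorem}

Theorem \ref{main-thm} follows. Take a good coloring for $(A,B)$, and a good coloring for $(B,A)$ with $12$ new colors. Together they give every vertex $3+1=4$ colors out of $24$.

From here to the end of Section \ref{section-lemmas}, let $G$ with $(A,B)$ be a counterexample to Theorem \ref{one-sided} with $|B|$ minimum. Attaching pendant vertices to vertices of $B$ and deleting isolated vertices of $A$ leaves a counterexample with the same $B$. So we may assume that
\begin{center}
every vertex of $B$ has degree exactly $3$, and no vertex of $A$ is isolated.
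\end{center}

We need just one reducible configuration. Let $W$ be the graph obtained from $K_4$ by subdividing each edge once. Denote its branch vertices by $b_1,\dots,b_4$, and the common neighbor of $b_i$ and $b_j$ by $a_{ij}$.

\begin{lemma}\label{no-W}
$G$ has no subgraph $W$ such that $b_1,\dots,b_4\in B$ and all six vertices $a_{ij}$ have degree $3$ in $G$.
\end{lemma}

A {\em class assignment} is a map $\phi$ that gives each $a\in A$ a nonempty set $\phi(a)\subseteq\{1,2,3,4\}$ of {\em classes}, so that two vertices with a common neighbor get disjoint sets. Replacing each $b\in B$ by a triangle on $N(b)$ shows that $G^2[A]$ is planar. Hence a class assignment exists by the Four Color Theorem.

The three neighbors of a vertex of $B$ have disjoint nonempty sets, whose sizes are therefore $1,1,1$ or $2,1,1$. Call $a\in A$ a {\em single} if $|\phi(a)|=1$ and a {\em double} if $|\phi(a)|=2$. The vertices $b\in B$ are of two kinds.
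\begin{itemize}
\item $b$ is {\em fixed} if its three neighbors are singles. Exactly one class is then missing on $N(b)$. We denote it by $m(b)$ and put $\Lambda(b)=\{m(b)\}$.
\item $b$ is {\em flexible} if it is adjacent to a double $a$, which is then unique. We put $\Lambda(b)=\phi(a)$.
\end{itemize}
In both cases, $\Lambda(b)$ is the set of classes that appear on no single adjacent to $b$.

Let $\Gamma=G^2[B]$. Its maximum degree is at most $6$. Let $F$ be the subgraph of $\Gamma$ induced by the flexible vertices. A flexible vertex $b$ is {\em loose} if one of the following holds.
\begin{enumerate}[(L1)]
\item $d_\Gamma(b)\le5$.
\item In $\Gamma$, the vertex $b$ has a fixed neighbor $y$ with $m(y)\notin\Lambda(b)$.
\item In $\Gamma$, the vertex $b$ has four fixed neighbors with the same value of $m$.
\end{enumerate}
A component of $F$ is {\em tight} if it has no loose vertex. We choose the class assignment $\phi$ so that
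\begin{enumerate}[(C1)]
\item the number of doubles is maximum, and
\item subject to (C1), the number of vertices in tight components is minimum.
\end{enumerate}

\begin{lemma}\label{maximal}
There is no single whose neighbors are all fixed and all have the same value of $m$.
\end{lemma}

\begin{lemma}\label{end-block}
Let $K$ be a tight component of $F$ that is a Gallai tree. Then there are a double $a$ and two vertices $u,v\in N(a)\cap V(K)$ with the following properties.
\begin{enumerate}[(a)]
\item $a$ has degree $3$, $d_K(u)=d_K(v)=2$, and $K-u$ is connected.
\item If a single $s$ is adjacent to $w\in\{u,v\}$, then $N(s)=\{w,y,y'\}$, where $y$ and $y'$ are fixed and $\{m(y),m(y')\}=\phi(a)$.
\end{enumerate}
\end{lemma}

\section{Proof of Theorem \ref{one-sided}}\label{section-main}

Assuming Lemmas \ref{no-W}--\ref{end-block}, we construct a good coloring of $G$. The twelve colors are the elements of $\{1,2,3,4\}\times\{1,2,3\}$. For $b\in B$, put
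\[
L(b)=\Lambda(b)\times\{1,2,3\}.
\]
A fixed vertex has a list of size $3$, and a flexible vertex has a list of size $6$. Steps 1 and 2 give a proper $L$-coloring of $\Gamma$, and Step 3 extends it to $A$.

\medskip
\noindent{\bf Step 1: The fixed vertices.}
For each tight component $K$ of $F$ that is a Gallai tree, take $a,u,v$ as in Lemma \ref{end-block}. Call $u$ and $v$ {\em selected}, choose a class $i\in\phi(a)$, and define $m(u)=m(v)=i$. Let $S$ be the set of all fixed and all selected vertices. We claim:
\begin{itemize}
\item[($*$)] No vertex of $A$ has three neighbors in $S$ with the same value of $m$. A vertex of $A$ with two such neighbors has degree $3$.
\end{itemize}
The neighbors of a double are flexible and lie in one component of $F$. So a double either has no neighbor in $S$, or is one of the chosen vertices $a$, which have degree $3$ and two neighbors in $S$. A single adjacent to a selected vertex satisfies ($*$) by Lemma \ref{end-block}(b). For any other single, all neighbors in $S$ are fixed, and ($*$) follows from Lemma \ref{maximal}.

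Let $H$ be the graph on $S$ whose edges are the edges $bb'$ of $\Gamma$ with $m(b)=m(b')$. By ($*$), each of the three vertices in $N(b)$ accounts for at most one edge of $H$ at $b$. Thus $H$ is subcubic. Suppose that $H$ contains $K_4$. By ($*$), its six edges come from six distinct vertices of $A$, each of degree $3$, contrary to Lemma \ref{no-W}. By Theorem \ref{brooks}, $H$ has a proper coloring $r:S\to\{1,2,3\}$. Then
\[
\theta(b)=\big(m(b),r(b)\big)
\]
is a proper $L$-coloring of $\Gamma[S]$. We keep $\theta$ on the fixed vertices only. Its values on the selected vertices will be used to compare their remaining lists.

\medskip
\noindent{\bf Step 2: The flexible vertices.}
The components of $F$ can be colored independently. Let $K$ be one of them. For $b\in V(K)$, obtain $L'(b)$ from $L(b)$ by deleting the colors of the fixed neighbors of $b$ in $\Gamma$. Then
\begin{equation}\label{list-size}
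|L'(b)|\ \ge\ 6-\big(d_\Gamma(b)-d_K(b)\big)\ \ge\ d_K(b).
\end{equation}
We show that $K$ is $L'$-colorable.

\medskip
\noindent{\bf Case 1:} $K$ has a loose vertex $b$.

Under (L1), the second inequality in \eqref{list-size} is strict. Under (L2), the color $\theta(y)$ is not in $L(b)$. Under (L3), two fixed neighbors of $b$ have the same color, since each class has only three colors. So under (L2) or (L3) the first inequality is strict. In all cases Theorem \ref{degree-choosable}(a) applies.

\medskip
\noindent{\bf Case 2:} $K$ is not a Gallai tree.

Here Theorem \ref{degree-choosable}(b) applies.

\medskip
\noindent{\bf Case 3:} $K$ is a tight Gallai tree.

Let $u,v$ be the selected vertices of $K$, and write $\Lambda(u)=\Lambda(v)=\{i,j\}$ with $i=m(u)=m(v)$. Since $\theta$ is proper on $\Gamma[S]$, we have $\theta(u)\in L'(u)$, $\theta(v)\in L'(v)$ and $\theta(u)\ne\theta(v)$. Both colors have class $i$. By Lemma \ref{end-block}(b), only two fixed neighbors of $v$ in $\Gamma$ have a color of class $j$. So $L'(v)$ also contains a color of class $j$.

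If $\theta(u)\in L'(v)$, then $|L'(v)|\ge3>d_K(v)$, and Theorem \ref{degree-choosable}(a) applies. Otherwise, color $u$ with $\theta(u)$ and delete this color from the lists of its neighbors. The graph $K-u$ is connected, and each of its vertices still has at least as many colors as neighbors. The vertex $v$ has lost a neighbor but no color. So Theorem \ref{degree-choosable}(a) applies to $K-u$.

\medskip
\noindent{\bf Step 3: The vertices of $A$.}
Give each single $s$ the three colors in $\phi(s)\times\{1,2,3\}$. None of them appears on $N(s)$, since $\phi(s)\cap\Lambda(b)=\emptyset$ for $b\in N(s)$. A double $a$ has at most three neighbors, so at least three of the six colors in $\phi(a)\times\{1,2,3\}$ do not appear on $N(a)$. Give three such colors to $a$. Two vertices of $A$ at distance $2$ get disjoint sets because $\phi$ is a class assignment.

This is a good coloring of $G$, a contradiction. Theorem \ref{one-sided}, and with it Theorem \ref{main-thm}, follows. \qed

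\section{Proofs of the properties of a minimal counterexample}\label{section-lemmas}

\subsection{The subgraph $W$ is reducible}

\begin{proof}[Proof of Lemma \ref{no-W}]
Suppose that $G$ contains such a subgraph $W$, and fix a plane drawing of $G$. Each $b_i$ has all its neighbors in $W$. Each $a_{ij}$ is incident with exactly one edge outside $W$, which we call its {\em leg}. The other end of a leg lies in $B\setminus V(W)$.

The plane graph $W$ has four faces. Each is bounded by a $6$-cycle through three of the vertices $a_{ij}$, and any two faces have one of these vertices in common. Hence at most one face contains three legs. As there are six legs, some face $f$ contains exactly one or two. Choose two vertices $a,a'\in A$ on the boundary of $f$ so that the legs in $f$ are $az$ and possibly $a'z'$, where $z=z'$ is allowed. Let $b$ be the common neighbor of $a$ and $a'$ in $W$.

Let $X$ be the set of vertices of $G$ inside $f$. The legs in $f$ are the only edges leaving $X$. Put
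\[
G_1=G-X\qquad\text{and}\qquad G_2=G[X\cup\{a,a',b\}].
\]
Both graphs contain fewer vertices of $B$ than $G$ does, so they have good colorings $\psi_1$ and $\psi_2$. In each coloring, $a$ and $a'$ get disjoint sets because of $b$. After renaming colors, we may assume that
\[
\psi_1(a)=\psi_2(a)=P\qquad\text{and}\qquad\psi_1(a')=\psi_2(a')=P'.
\]
Let $Q$ be the set of the other six colors.

Color $G_1$ by $\psi_1$ and $X$ by $\psi_2$. A conflict can occur only between $z$ and one of the two neighbors of $a$ in $W$, or between $z'$ and one of the two neighbors of $a'$ in $W$. So each of $z,z'$ has to avoid two colors. We may freely permute the colors of $\psi_2$ within each of $P$, $P'$ and $Q$.

Each of these sets has at least three colors. This settles the case where $z'$ does not exist, and the case where the colors of $z$ and $z'$ lie in different sets. If they lie in the same set, then this set is $Q$, because the color of $z$ is not in $P$ and the color of $z'$ is not in $P'$. If the two colors are equal, map this color to a color of $Q$ that avoids all the forbidden colors, of which there are at most four. If they are different, each has at least four permitted images in $Q$, and we choose distinct ones. In every case we obtain a good coloring of $G$, a contradiction.
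\end{proof}

\subsection{Properties of the class assignment}

\begin{proof}[Proof of Lemma \ref{maximal}]
Suppose that all neighbors $b$ of a single $s$ are fixed with $m(b)=i$. Then the class $i$ appears neither on $s$ nor on any vertex at distance $2$ from $s$. Adding $i$ to $\phi(s)$ gives a class assignment with more doubles, contrary to (C1).
\end{proof}

\begin{proof}[Proof of Lemma \ref{end-block}]
Since $K$ is tight, each $b\in V(K)$ has degree $6$ in $\Gamma$. Thus all vertices of $N(b)$ have degree $3$, and $b$ has at most one common neighbor in $G$ with any other vertex.

\medskip
\noindent{\bf Part (a).}
Let $Z$ be an end-block of $K$, where $Z=K$ if $K$ has no cut vertex. Take a vertex of $Z$ that is not a cut vertex of $K$, and let $a$ be the double adjacent to it. The set $N(a)$ induces a triangle of $K$ through this vertex, so $N(a)\subseteq V(Z)$. As $K$ is a Gallai tree, $Z$ is complete.

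Suppose that $Z$ has a vertex $x\notin N(a)$. Then $x$ has a common neighbor with each of the three vertices of $N(a)$. These common neighbors are singles, because $a$ is the only double adjacent to a vertex of $N(a)$. But $x$ is flexible, so it is adjacent to only two singles. Hence one single is adjacent to two vertices of $N(a)$. These two vertices have two common neighbors, a contradiction.

So $V(Z)=N(a)$. At most one vertex of $Z$ is a cut vertex of $K$. Two other vertices $u,v$ of $Z$ satisfy (a).

\medskip
\noindent{\bf Part (b).}
The roles of $u$ and $v$ are symmetric, so let $w=u$. Write $\phi(a)=\{i,j\}$. Let $s,s'$ be the two singles adjacent to $u$, with
\[
N(s)=\{u,y,y'\}\qquad\text{and}\qquad N(s')=\{u,x,x'\}.
\]
The vertices $y,y',x,x'$ are distinct and lie outside $N(a)$. They are fixed because $d_K(u)=2$. Their values of $m$ lie in $\{i,j\}$ because $u$ does not satisfy (L2). It remains to show that $m(y)\ne m(y')$.

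Suppose that $m(y)=m(y')=i$, say. Let $\phi(s)=\{k\}$, so that $k\notin\{i,j\}$. We move the class $i$ from $a$ to $s$. That is, we define
\[
\phi'(a)=\{j\},\qquad \phi'(s)=\{i,k\},
\]
and $\phi'=\phi$ elsewhere. Under $\phi$, the only vertex at distance $2$ from $s$ with class $i$ is $a$. Hence $\phi'$ is a class assignment, and it has as many doubles as $\phi$. In $B$, only the following changes occur.
\begin{itemize}
\item Under $\phi'$, the vertices $u,y,y'$ are flexible with $\Lambda=\{i,k\}$.
\item Under $\phi'$, the two vertices of $N(a)\setminus\{u\}$ are fixed with $m=i$.
\end{itemize}

We claim that $u$ is loose under $\phi'$. If $m(x)=j$ or $m(x')=j$, then $u$ satisfies (L2), since $j\notin\{i,k\}$. Otherwise $x$, $x'$ and the two vertices of $N(a)\setminus\{u\}$ are fixed with $m=i$, and $u$ satisfies (L3). So under $\phi'$, the vertices $u,y,y'$ lie in one component $K^*$ of flexible vertices, and $K^*$ is not tight.

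Let $K'\ne K$ be a component of $F$ under $\phi$. It has no neighbor in $\Gamma$ that belongs to $N(a)$, since $N(a)\subseteq V(K)$. If $K'$ is adjacent to $y$ or $y'$, then it becomes part of $K^*$. If not, then nothing changes on $K'$ or on its neighbors in $\Gamma$. In that case $K'$ is still a component, and it is tight under $\phi'$ exactly when it is tight under $\phi$.

Therefore every vertex in a tight component under $\phi'$ is in a tight component under $\phi$. The vertex $u$ is in a tight component under $\phi$ but not under $\phi'$. This contradicts (C2).
\end{proof}

\section{Proof of Theorem \ref{packing-thm}}\label{section-packing}

Now let $G$ be a connected cubic bipartite graph on $n$ vertices, other than the Heawood graph. Its parts $A$ and $B$ have size $n/2$. For an independent set $I$ of $G^2[A]$, let $U(I)$ be the set of vertices of $B$ with no neighbor in $I$, and let $H(I)=G^2[U(I)]$. Then $|U(I)|=n/2-3|I|$. The union of $I$ and an independent set of $H(I)$ is independent in $G^2$. So it suffices to find $I$ with
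\begin{equation}\label{third}
\alpha(H(I))\ge|U(I)|/3 .
\end{equation}

If $I$ is a maximum independent set of $G^2[A]$, then no vertex of $A$ has three neighbors in $U(I)$, since such a vertex could be added to $I$. Hence $H(I)$ is subcubic, and the six edges of any $K_4$ in $H(I)$ come from six distinct vertices of $A$. Among all maximum independent sets, choose $I$ so that $H(I)$ has the fewest $K_4$-components.

By Theorem \ref{brooks}, every component $C\ne K_4$ of $H(I)$ has $\alpha(C)\ge|V(C)|/3$. A $K_4$-component falls short of this bound by $1/3$, and a $K_2$-component exceeds it by $1/3$. So \eqref{third} holds if $H(I)$ has at least as many $K_2$-components as $K_4$-components. We prove this by double counting.

Let $D=\{b_1,b_2,b_3,b_4\}$ be a $K_4$-component. Let $a_{ij}$ be the common neighbor of $b_i$ and $b_j$, and let $z_{ij}$ be the third neighbor of $a_{ij}$. We call the six vertices $a_{ij}$ the {\em connectors} of $D$. Fix a connector $a=a_{ij}$. The vertex $z_{ij}$ has a unique neighbor $x\in I$; let $z',z''$ be the other two neighbors of $x$. Then $I'=(I\setminus\{x\})\cup\{a\}$ is also a maximum independent set, and
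\[
U(I')=\big(U(I)\setminus\{b_i,b_j\}\big)\cup\{z',z''\}.
\]
The exchange destroys $D$, so by the choice of $I$ it creates a new $K_4$-component $D'$. This component contains a vertex outside $U(I)$. As $z'$ and $z''$ are adjacent in $G^2$, it has the form $D'=\{z',z'',y,y'\}$.

In $H(I)$, the vertices $y,y'$ have no neighbors other than each other and possibly $b_i,b_j$. So there are two possibilities. Either $\{y,y'\}$ is a $K_2$-component of $H(I)$, and we say that $a$ {\em points to} it, or $\{y,y'\}=D\setminus\{b_i,b_j\}$, and we call $a$ {\em exceptional}.

\medskip
\noindent{\bf Claim 1:} Each $K_4$-component has at most two exceptional connectors.

Among any three pairs from $\{1,2,3,4\}$, two intersect. So if the claim fails, we may assume that $a_{12}$ and $a_{13}$ are exceptional. For $a=a_{12}$, the edges of $D'$ from $b_3$ to $z',z''$ come from $a_{13},a_{23}$, and those from $b_4$ come from $a_{14},a_{24}$. Thus
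\[
\{z_{13},z_{23}\}=\{z_{14},z_{24}\}=\{z',z''\},\qquad z_{12}\notin\{z',z''\}.
\]
In the same way, $a_{13}$ gives $\{z_{12},z_{23}\}=\{z_{14},z_{34}\}$, and $z_{13}$ is not in this set. It follows that $z_{14}=z_{23}$, $z_{24}=z_{13}$ and $z_{34}=z_{12}$. These three vertices are the neighbors of the vertex $x$ associated with $a_{12}$.

Together with $x$, $D$ and the six connectors, they induce a cubic graph on $14$ vertices, which must be all of $G$. Any two of its seven vertices in $B$ have a common neighbor. So $G$ is the incidence graph of the Fano plane, that is, the Heawood graph. This contradiction proves Claim 1.

\medskip
\noindent{\bf Claim 2:} At most four connectors point to a given $K_2$-component $\{y,y'\}$.

Suppose that some connector points to $\{y,y'\}$. Then $y$ has a neighbor $c$ that is not adjacent to $y'$; fix one. For every connector $a$ pointing to $\{y,y'\}$, the vertex $c$ accounts for an edge of the corresponding $D'$, so it is adjacent to $z'$ or $z''$. Hence $x$ is the unique neighbor in $I$ of one of the two vertices of $N(c)\setminus\{y\}$. This leaves at most two possibilities for $x$.

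Fix such an $x$, together with the vertices $z',z''$ arising from one connector. Every neighbor of $z'$ or $z''$ other than $x$ is adjacent to $y$ or $y'$, and so is not a connector of any $K_4$-component. Thus every connector associated with $x$ is adjacent to the third neighbor of $x$. There are at most two such connectors, which proves Claim 2.

\medskip
By Claim 1, at least four connectors of each $K_4$-component point to $K_2$-components. No vertex is a connector of two different components. By Claim 2, there are therefore at least as many $K_2$-components as $K_4$-components. This proves \eqref{third} and Theorem \ref{packing-thm}. \qed

\begin{thebibliography}{99}

\bibitem{ATV} N. Alon, Zs. Tuza and M. Voigt, Choosability and fractional chromatic numbers, {\em Discrete Math.} 165/166 (1997), 31--38.

\bibitem{AH} K. Appel and W. Haken, {\em Every Planar Map is Four Colorable}, Contemp. Math. 98, Amer. Math. Soc., 1989.

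\bibitem{Borodin} O. V. Borodin, Criterion of chromaticity of a degree prescription (in Russian), in: {\em Abstracts of IV All-Union Conf. on Theoretical Cybernetics}, Novosibirsk, 1977, 127--128.

\bibitem{Brooks} R. L. Brooks, On colouring the nodes of a network, {\em Proc. Cambridge Philos. Soc.} 37 (1941), 194--197.

\bibitem{Cranston} D. W. Cranston, Coloring, list coloring, and painting squares of graphs (and other related problems), {\em Electron. J. Combin.}, Dynamic Survey DS25, version 2, 2026.

\bibitem{CK} D. W. Cranston and S.-J. Kim, List-coloring the square of a subcubic graph, {\em J. Graph Theory} 57 (2008), 65--87.

\bibitem{DST} Z. Dvo\v{r}\'ak, R. \v{S}krekovski and M. Tancer, List-coloring squares of sparse subcubic graphs, {\em SIAM J. Discrete Math.} 22 (2008), 139--159.

\bibitem{ERT} P. Erd\H{o}s, A. L. Rubin and H. Taylor, Choosability in graphs, {\em Congr. Numer.} 26 (1980), 125--157.

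\bibitem{FHS} T. Feder, P. Hell and C. Subi, Distance-two colourings of Barnette graphs, {\em European J. Combin.} 91 (2021), 103210.

\bibitem{Foucaud} F. Foucaud, H. Hocquard, S. Mishra, N. Narayanan, R. Naserasr, \'E. Sopena and P. Valicov, Exact square coloring of subcubic planar graphs, arXiv:2009.00843.

\bibitem{GG} R. G\'omez and J. Guti\'errez, Domination and packing in graphs, arXiv:2402.05088.

\bibitem{Hartke} S. G. Hartke, S. Jahanbekam and B. Thomas, The chromatic number of the square of subcubic planar graphs, arXiv:1604.06504.

\bibitem{KLNO} S.-J. Kim, X. Lian, A. Nakamoto and K. Ozeki, The square of a subcubic planar graph without a 5-cycle is 7-choosable, arXiv:2512.24536.

\bibitem{KimLuo} S.-J. Kim and R. Luo, Squares of subcubic planar graphs without cycles of length 4--8 are 6-choosable, arXiv:2512.10175.

\bibitem{Thomassen} C. Thomassen, The square of a planar cubic graph is 7-colorable, {\em J. Combin. Theory Ser. B} 128 (2018), 192--218.

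\bibitem{Wegner} G. Wegner, Graphs with given diameter and a coloring problem, Technical report, University of Dortmund, 1977.

\end{thebibliography}

\end{document}
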